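\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Sharp moment and tail bounds on Herman's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The time $T$ taken by Herman's algorithm to stabilise a ring of $N$ processors is known to have expectation at most $\frac{4}{27}N^2$. We show that, for every $N$, three tokens spaced as equally as possible maximise $\E f(T)$ for every increasing convex function $f$. We also show that they maximise $\Prob(T>t)$ for every $t\ge N^2/10+2$.
\end{abstract}

\section{Introduction}
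In Herman's self-stabilisation algorithm \cite{Her}, an odd number of the $N\ge3$ processors in a ring hold tokens. At each step every token, independently, moves one place clockwise with probability $p$ and otherwise stays put, and two tokens which meet are both removed. The standard algorithm has $p=\frac12$. Write $T$ for the number of steps until one token is left. Let $A^*$ be a state with three tokens whose gaps are all $\lfloor N/3\rfloor$ or $\lceil N/3\rceil$, and let $T^*$ be the time taken from $A^*$.

McIver and Morgan \cite{MM} conjectured that $A^*$ maximises $\E T$. For $p=\frac12$, upper bounds of about $0.64N^2$, $0.167N^2$ and $0.156N^2$ were obtained by Kiefer, Murawski, Ouaknine, Worrell and Zhang \cite{KMOWZ}, Feng and Zhang \cite{FZ}, and Haslegrave \cite{Has} respectively. The bound $\frac4{27}N^2$, which is attained when $3\mid N$, was then proved by Bruna, Grigore, Kiefer, Ouaknine and Worrell \cite{BGKOW}, and independently by Cs\'oka and M\'esz\'aros, whose paper was later extended with Pongr\'acz \cite{CMP}. That paper allows any $p$, and also gives a sharp bound on $\E z^T$ for one value of $z>1$. Smaller values of $z$ are treated there subject to an optimisation tested by computer. Its authors suggest that $A^*$ maximises $\Prob(T>t)$ for every $t$. Kiefer, Murawski, Ouaknine, Wachter and Worrell \cite{KMOWW} had proved this among states with three tokens.

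Here we prove two results for the standard algorithm, both valid for every $N$ and every starting state. The first (Theorem \ref{convex}) is that
\[
\E f(T)\le\E f(T^*)\qquad\text{for every increasing convex }f.
\]
This determines the worst case of every moment and of $\E z^T$ for every $z\ge1$. When $3\mid N$ it holds for every $p$. The second (Theorem \ref{tail}) is that
\[
\Prob(T>t)\le\Prob(T^*>t)\qquad\text{for every integer }t\ge N^2/10+2.
\]
For large $N$ the right-hand side is about $0.6$ at the start of this range, so the range includes the median of $T^*$. We do not settle the remaining values of $t$ for $p=\frac12$, but we show that the inequality can fail there when $p$ is small.

Our main tool is the potential $\Psi$ introduced in \cite{CMP}, where it is also compared with the product of three gaps. We borrow the use of the product of five gaps from \cite{BGKOW}. What allows us to go further is that two ratios involving the distribution of $T$ turn out to be monotone on states with three tokens.

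\section{The function $\Psi$ and some inequalities}
Throughout, put $\phi=\pi/N$, $D=p(1-p)$,
\[
\eps=4D\sin^2(\phi/2),\qquad\lambda_j=4D\sin^2(j\phi),\qquad\lambda=\lambda_1 .
\]
Then $\lambda\le4\eps$. If $p=\frac12$ then $\lambda=4\eps(1-\eps)$, and if also $N\ge7$ then $2.42/N^2\le\eps\le0.05$.

Let a state $A$ have $m$ tokens, at positions $b_1<\cdots<b_m<b_1+N$. Set $b_{r+m}=b_r+N$, so that the gaps are $a_r=b_{r+1}-b_r$. For odd $k$ define
\begin{equation}\label{psi}
\Psi_k=\Big|\sum_{r=1}^m(-1)^re^{\ii k\phi b_r}\Big|^2=m+2\sum_{r<s}(-1)^{s-r}\cos\big(k\phi(b_s-b_r)\big),
\end{equation}
and write $\Psi=\Psi_1$. The terms of the first sum are periodic in $r$, so it does not matter which token is numbered first. A star denotes the value of a quantity at $A^*$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] $\Psi\le1$, with equality if and only if $m=1$.
\item[(ii)] If some gap equals $M$ then $\sqrt\Psi\ge2\sin(\phi M/2)-1$.
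\item[(iii)] If $m=5$ and three gaps equal $1$ then $\sqrt\Psi\ge1-4\sin(\phi/2)$.
\item[(iv)] If $m=3$ then $1-\Psi=8\prod_r\sin(\phi a_r/2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma=(-1)^r$ on $(b_r,b_{r+1})$, so that $\sigma(x+N)=-\sigma(x)$. The integral of $\sigma(x)e^{\ii\phi x}$ over a period has modulus $2\sqrt\Psi/\phi$, and hence
\[
\sqrt\Psi=\max_y\frac\phi2\int_{-N/2}^{N/2}\sigma(y+x)\cos(\phi x)\,dx\,.
\]
The cosine is positive inside this interval and has integral $2/\phi$, which gives (i). For (ii), take $y$ to be the midpoint of the gap, adding $N$ if necessary so that $\sigma(y)=1$, and use $\sigma\ge-1$ outside the gap. In (iii), two of the unit gaps involve disjoint pairs of tokens, and each pair contributes a number of modulus $2\sin(\phi/2)$ to the first sum in \eqref{psi}. In (iv), we have $\Psi=3-2\sum_r\cos(\phi a_r)$, and the angles $\phi a_r$ add up to $\pi$.
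\end{proof}

For a state with three tokens write $\rho=27a_1a_2a_3/N^3$. This is largest at $A^*$.

\begin{lemma}\label{compare}
If $m=3$ then $\rho\le1-0.9\Psi$.
\end{lemma}
\begin{proof}
Scale the gaps to add up to $1$, and write them as $X-y$, $X+y$ and $c$, where $c\ge\frac13$ and $y\ge0$. With $W=\sin(\pi c/2)\le3c/2$ we have
\[
\rho+0.9\Psi=27c(X^2-y^2)+0.9-3.6W(\cos\pi y-W)\,.
\]
The derivative in $y$ is at most $cy(5.4\pi^2-54)\le0$, so we may take $y=0$. Put $z=3c-1\in[0,2]$. Then $1-\rho=z^2(3-z)/4$, and
\[
\Psi=(2W-1)^2=4\Big(1+\sin\frac{\pi(1-z)}6\Big)\Big(1-\cos\frac{\pi z}6\Big).
\]
The function $\sin(\pi u/6)-u/2$ is non-positive on $[-1,0]$. On $[0,1]$ its maximum, taken where $\cos(\pi u/6)=3/\pi$, is less than $0.01$. So the first bracket is at most $1.01(3-z)/2$, and the second is at most $\pi^2z^2/72$. The result follows, since $0.9\times1.01\,\pi^2/36<\frac14$.
\end{proof}

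Let $\eta=1-\rho^*$, so that $N^2\eta$ is $0$, $3-2/N$ or $3+2/N$ according as $N$ is $0$, $1$ or $2$ mod $3$. The next lemma is needed only to absorb this rounding error. For a state with five tokens write $\Pi$ for the product of the gaps, and put
\[
\alpha=\begin{cases}0&\text{if }3\mid N,\\120(1+48/N^2)/N^5&\text{otherwise,}\end{cases}\qquad\beta=\frac{N^3}{100}-\frac N{16}\,.
\]

\begin{lemma}\label{five}
Suppose that $p=\frac12$, $N\ge7$ and $3\nmid N$. Then
\begin{enumerate}
\item[(i)] $\alpha\beta\le4.5\eps-\lambda\rho^*$ and $\alpha\beta\le3.6\eps(1+\eps)-6.75/N^2$;
\item[(ii)] $0.66\Psi+\alpha\Pi\ge\eta$ for every state with five tokens.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x=1/N$, so that $N^2\alpha\beta=1.2+50.1x^2-360x^4$. Since $\eps\ge2.42x^2$, $1-\eps\ge0.95$ and $\eta\ge2.7x^2$, we have
\begin{align*}
N^2(4.5\eps-\lambda\rho^*)&=N^2\eps\big(\tfrac12+4\eps+4\eta(1-\eps)\big)\ge1.21+48x^2,\\
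3.6N^2\eps(1+\eps)-6.75&\ge1.96+21x^2.
\end{align*}
Both exceed $N^2\alpha\beta$ for $x\le\frac17$, which proves (i).

For (ii), let $n=\lfloor N/3\rfloor$ and let $M$ be the largest gap. A product of five integers in $[1,M]$ with given sum is least when at most one of them lies strictly between $1$ and $M$. This bounds $\Pi$ from below, and Lemma \ref{basic}(ii) bounds $\Psi$ from below. The results are as follows.
\[
\begin{array}{c|c|c|c|c|c}
N&M&\Pi\ge&N^2\alpha\Pi\ge&0.66N^2\Psi\ge&N^2\eta\le\\\hline
7&\le n&4&2.77&0&2.72\\
3n+1\ge10&\le n&n^2(n-1)&3.19&0&3\\
3n+2\ge8&\le n&n^3&3.28&0&3.25\\
7,\ 10&n+1&3,\ 12&2.07&1.97&3\\
3n+1\ge13&n+1&(n+1)^2(n-3)&1.75&1.97&3\\
3n+2\ge14&n+1&(n+1)^2(n-2)&2.72&0.52&3.15\\
\ge7&\ge n+2&0&0&7&3.25
\end{array}
\]
In each infinite family it is enough to evaluate the fourth and fifth columns at the least $N$. For the fifth, this is because $N(2\sin(\frac\pi6+\frac{\pi\delta}{2N})-1)$ increases with $N$ for fixed $\delta=M-N/3>0$, by concavity; here $\delta$ is $\frac13$, $\frac23$ or at least $\frac43$. In the fourth, each cubic in $n$ gives a bound $\frac{40}9(1+48x^2)\prod_{i=1}^3(1+e_ix)$ with $\sum e_i=-6$. By Jensen's inequality its logarithmic derivative in $x$ is at most $96x/(1+48x^2)-6/(1-2x)$, which is negative.

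This leaves $N\in\{8,11\}$ with $M=n+1$. If $N=8$ then three gaps equal $1$, so $0.66N^2\Psi\ge2$ by Lemma \ref{basic}(iii), and $\Pi=6$ gives $N^2\alpha\Pi\ge2.4$. If $N=11$ and three gaps equal $1$ then $0.66N^2\Psi\ge14$. Otherwise $\Pi\ge24$, so $N^2\alpha\Pi\ge3$, while $0.66N^2\Psi\ge0.52$. In each case the total exceeds $3.25$.
\end{proof}

We now consider the effect of one step of the algorithm; a prime denotes a value after that step. The distance between two tokens changes by $+1$ or $-1$ with probability $D$ each. Accordingly, for a function $g$ on $\mathbb Z$ write
\[
\Delta g(d)=g(d+1)-2g(d)+g(d-1),\qquad Pg=g+D\Delta g\,.
\]
If $g$ is odd with period $N$, put $\Lambda_g=\sum_{r<s}(-1)^{s-r+1}g(b_s-b_r)$. Let $\omega$ be the function of period $N$ with $\omega(0)=0$ and $\omega(d)=1-2d/N$ for $0<d<N$. Its Fourier expansion gives
\begin{equation}\label{fourier}
\omega_t(d):=P^t\omega(d)=\frac2N\sum_{1\le j<N/2}(1-\lambda_j)^t\cot(j\phi)\sin(2j\phi d)\,.
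\end{equation}
Finally, let $Q_t(A)$ be the expected value of $\frac{m-1}2$ after $t$ steps from $A$. Then $\Prob(T>t)\le Q_t$, with equality if $A$ has at most three tokens.

The three parts of the next lemma go back to \cite{CMP}, to Balding \cite{Bal} (see also \cite{KMOWZ}), and to \cite{BGKOW} respectively.

\begin{lemma}\label{step}
\begin{enumerate}
\item[(i)] $\E\Psi'=\Psi+\eps(m-\Psi)$. In particular, $\Psi\le1-4\eps$ if $m\ge5$.
\item[(ii)] $Q_t=\Lambda_{\omega_t}$.
\item[(iii)] If $p=\frac12$ and $m=5$, and $\Pi'$ is taken to be $0$ when tokens collide, then $\Pi-\E\Pi'\le\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Neither $\Psi$ nor $\Lambda_g$ is changed by renumbering the tokens cyclically or by deleting two coincident tokens. We may therefore compute their new values before any tokens are removed. Since $P$ multiplies $\cos(\phi d)$ by $1-\eps$, the identity in (i) follows from \eqref{psi}, and the inequality then follows from $\E\Psi'\le1$.

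In the same way $\E\Lambda_g'=\Lambda_{Pg}$. As $m$ is odd, $\sum_{r<s}(-1)^{s-r+1}=\frac{m-1}2$ and $\sum_{r<s}(-1)^{s-r+1}(b_s-b_r)=0$. Thus $\Lambda_\omega=\frac{m-1}2$, which gives (ii).

For (iii), a product of the increments of distinct gaps has mean $-\frac14$ for two adjacent gaps, $\frac1{16}$ for four gaps, and $0$ otherwise. So
\[
\Pi-\E\Pi'=\frac14\sum_{r=1}^5a_ra_{r+1}a_{r+2}-\frac N{16}\,.
\]
The sum is at most $N^3/25$ for any five non-negative reals with total $N$, by the case $m=5$ of \cite[Theorem 3]{Has}.
\end{proof}

\section{States with three tokens}
Write $h_t=\Prob(T^*>t)$ and $H_t=\E\max(T-t,0)=\sum_{s\ge t}\Prob(T>s)$. If there are three tokens, with gaps $a,b,c$, then Lemma \ref{step} gives
\begin{equation}\label{three}
\Prob(T>t)=\omega_t(a)+\omega_t(b)+\omega_t(c)\,.
\end{equation}
A \textit{balancing move} replaces two gaps $a,b$ with $a+2\le b$ by $a+1,b-1$. Any three gaps can be turned into those of $A^*$ by such moves. The first assertion below is the theorem of \cite{KMOWW}, and the last is from \cite{MM,KMOWZ}; both come out of the proof of the second.

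\begin{lemma}\label{ratio}
If $m=3$ then $\Prob(T>t)\le h_t$ and $H_t/\rho\le H_t^*/\rho^*$ for every $t\ge0$. Also $\E T=N^2\rho/(27D)$.
\end{lemma}
\begin{proof}
The function $-\Delta\omega_t$ is odd with period $N$, and we claim that it is non-negative on $[0,N/2]$. This is true for $t=0$. It is preserved by $P$, since the only negative value that can enter is at $(N+1)/2$, which is minus the value at $(N-1)/2$, and $1-3D\ge0$. Consequently $\omega_t(d+1)-\omega_t(d)$ is a non-increasing function of the distance from $d+\frac12$ to $N\mathbb Z$.

Fix $c$, let $\ell=N-c$, and put $F(a)=\omega_t(a)+\omega_t(\ell-a)$. If $1\le a\le\ell/2-1$ then $a+\frac12$ is at least as close to $N\mathbb Z$ as $\ell-a-\frac12$ is, so $F(a+1)\ge F(a)$. By \eqref{three}, balancing moves do not decrease $\Prob(T>t)$.

Now let $B=\sum_{s\ge t}\omega_s$ and $G(a)=B(a)+B(\ell-a)+B(c)$, which is the value of $H_t$ for gaps $a,\ell-a,c$. Since $B-PB=\omega_t$,
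\[
-D\Delta G=F\quad\text{on }[1,\ell-1],\qquad G(0)=G(\ell)=0\,.
\]
On this interval $F$ is a constant plus a non-negative combination of indicator functions of intervals $[i,\ell-i]$. The constant contributes a multiple of $a(\ell-a)$ to $G$. The indicator of $[i,\ell-i]$ contributes $G_i$, where
\[
\frac{2DG_i(a)}{a(\ell-a)}=\begin{cases}(\ell-2i+1)/(\ell-a)&\text{for }1\le a\le i,\\1-i(i-1)/(a(\ell-a))&\text{for }i\le a\le\ell/2.\end{cases}
\]
This is non-decreasing in $a$, so balancing moves do not decrease $H_t/\rho$. Finally, when $t=0$ we have $F=2c/N$, and so $\E T=abc/(DN)$.
\end{proof}

\begin{cor}\label{small}
If $p=\frac12$ and $N\le5$ then $\Prob(T>t)\le h_t$ for every state and every $t$.
\end{cor}
\begin{proof}
Only the state with five tokens and $N=5$ is not covered by Lemma \ref{ratio}. Write $u_t$ for $\Prob(T>t)$ from this state, and $v_t\le h_t$ for the same probability from gaps $1,1,3$. Listing the outcomes of one step gives $h_{t+1}=\frac12h_t+\frac14v_t$ and $u_{t+1}=\frac1{16}u_t+\frac5{16}(h_t+v_t)$. So $u_t\le h_t$ by induction.
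\end{proof}

Next we show that the tail of $T^*$ never decays faster than it does in the limit. We use the classical factorisation of birth-and-death passage times into geometric variables (compare \cite{Kei}).

\begin{lemma}\label{hazard}
If $N\ge6$ then $h_{t+1}\ge(1-\lambda)h_t$ and $H^*_{t+1}\ge(1-\lambda)H_t^*$ for every $t\ge0$.
\end{lemma}
\begin{proof}
Fix $0<z<1$. For $0<d<N$ let $g(d)=\sum_{t\ge1}(\omega_{t-1}(d)-\omega_t(d))z^t$, and set $g(0)=1$ and $g(N)=-1$. Then $g=zPg$ on $[1,N-1]$. Solving this recurrence and using \eqref{three}, for three tokens we get
\begin{equation}\label{pgf}
\E z^T=\sum_{r=1}^3\frac{\sinh(\mu(N/2-a_r))}{\sinh(\mu N/2)}\,,\qquad\text{where }\frac1z=1+4D\sinh^2\frac\mu2\,.
\end{equation}
Write $\Gamma(\gamma)=\gamma z/(1-(1-\gamma)z)$ for the generating function of a geometric variable with parameter $\gamma$. Let $s=N/2-a_r$; at $A^*$ we have $0<s\le N/4$. Cancel a factor $\sinh\mu$ (if $N$ is even) or $\sinh(\mu/2)$ (if $N$ is odd) from the $r$th term. Its numerator and denominator become polynomials in $1/z$, and factorising them shows that the term equals
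\[
\frac{2s}N\prod_{1\le j<N/2}\Gamma(\lambda_j)\Big/\prod_{1\le k<s}\Gamma(\gamma_k)\,,\qquad\gamma_k=4D\sin^2\frac{\pi k}{2s}\,.
\]
Since $s\le N/4$, we have $2k<N/2$ and $\gamma_k\ge\lambda_{2k}$. Hence
\[
\Gamma(\lambda_{2k})/\Gamma(\gamma_k)=\lambda_{2k}/\gamma_k+(1-\lambda_{2k}/\gamma_k)\Gamma(\lambda_{2k})
\]
is a probability generating function. This pairing never uses the factor $\Gamma(\lambda_1)$, and the three weights $2s/N$ add up to $1$. So $T^*$ is distributed as a geometric variable of parameter $\lambda$ plus an independent non-negative integer variable. Conditioning on the latter gives the first inequality, and summing it gives the second.
\end{proof}

For large $t$ we can replace $\rho$ by $1-\Psi$. Suppose that $p=\frac12$ and $t\ge N^2/10$, and put $q=(1-\lambda)^t=\cos^{2t}\phi$. As $y^{-2}\log\cos y$ decreases from $-\frac12$ on $(0,\pi/2)$,
\begin{equation}\label{q}
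q\le e^{-\pi^2/10}<0.373,\qquad(1-\lambda_j)^t\le q^{j^2}\quad(1\le j<N/2).
\end{equation}
We shall also use the bounds $0<\cot(j\phi)\le\cot(\phi)/j$ and $|\sin jy|\le j|\sin y|$. Write $K_t=h_t/(1-\Psi^*)$.

\begin{lemma}\label{late}
Suppose that $p=\frac12$, $N\ge6$ and $t\ge N^2/10$. Then $Q_t\le K_t(1-\Psi)$ for every state with three tokens, and $K_t\ge1.5(1-\eps)q$.
\end{lemma}
\begin{proof}
Write the gaps as $X-y$, $X+y$ and $c$, and put $w=\cos(\phi y)$ and $W=\cos(\phi X)$, so that $0<W<w\le1$. Let $C_j$ be the Chebyshev polynomial with $C_j(\cos u)=\cos(2ju)$. Lemma \ref{basic}(iv) gives $1-\Psi=4W(w-W)$, so by \eqref{fourier} and \eqref{three}
\[
\frac{Q_t}{1-\Psi}=\frac1{NW}\sum_{1\le j<N/2}(1-\lambda_j)^t\cot(j\phi)\sin(2j\phi X)\,\frac{C_j(w)-C_j(W)}{w-W}\,.
\]
A balancing move fixes $X$ and increases $w$, so it suffices to show that this has positive derivative in $w$. The derivative of the last fraction is $2$ when $j=1$. In general its modulus is at most $\frac12\max_{[-1,1]}|C_j''|=\frac23j^2(4j^2-1)$. Thus the first term has positive derivative, and relative to it the terms with $j\ge3$ contribute at most
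\[
\sum_{j\ge3}\tfrac13j^2(4j^2-1)q^{j^2-1}<0.04
\]
in modulus. The relative contribution of $j=2$ is
\[
\frac{(1-\lambda_2)^t\cot2\phi}{q\cot\phi}\cdot8(2W^2-1)(3w^2+2wW+W^2-1)\,.
\]
This is non-negative if $W^2\ge\frac12$. Otherwise the last bracket has modulus less than $4$, so the contribution is at least $-16q^3>-0.84$. The derivative is therefore positive.

To estimate $K_t$, use the identity $\sum_r\sin(2j\phi a_r)=4(-1)^{j+1}\prod_r\sin(j\phi a_r)$ at $A^*$. The first term of the sum above becomes $\frac2Nq\cot\phi\sum_r\sin(\phi a_r)$. Here $\phi\cot\phi\ge0.97\cos^2(\phi/2)=0.97(1-\eps)$, since $\phi\le\pi/6$. Also $\sum_r\sin(\phi a_r)\ge2.53$: the sum is $\frac32\sqrt3$ if $3\mid N$, and at least $\frac32\sqrt3-\frac13\phi^2$ otherwise. Relative to the first term, the second has modulus at most $4q^3\prod_r\cos(\phi a_r)\le q^3/2$, and the $j$th at most $j^2q^{j^2-1}$. These add up to less than $0.03$, and $\frac2\pi\times0.97^2\times2.53>1.5$.
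\end{proof}

\section{Relating Herman's algorithm to $\Psi$}
We extend $\rho$ to all states by setting
\[
\Theta=\begin{cases}0&\text{if }m=1,\\\rho&\text{if }m=3,\\1-0.9\Psi-\alpha\Pi&\text{if }m=5,\\1-0.9\Psi-\eta&\text{if }m\ge7.\end{cases}
\]

\begin{lemma}\label{theta}
Suppose that $N\ge6$, and that $p=\frac12$ or $3\mid N$. Then $\Theta\le\rho^*$ for every state. If $m\ge5$ then $\Theta-\E\Theta'$ is at least $\lambda\Theta$ and at least $27D/N^2$.
\end{lemma}
\begin{proof}
Lemmas \ref{compare} and \ref{five}(ii) show that $\Theta\le\min(\rho^*,1-0.9\Psi)$ for every state. So Lemma \ref{step} gives
\[
\Theta-\E\Theta'\ge\begin{cases}0.9\eps(5-\Psi)-\alpha\beta&\text{if }m=5,\\0.9\eps(7-\Psi)-\eta&\text{if }m\ge7.\end{cases}
\]
If $3\mid N$ then $\alpha=\eta=0$. Both expressions are then at least $4\eps(1-0.9\Psi)\ge\lambda\Theta$, and at least $3.6\eps\ge27D/N^2$.

Otherwise $p=\frac12$, $N\ge7$ and $27D/N^2=6.75/N^2$. If $m\ge7$ then, since $\eta\le1.4\eps$, the expression is at least $4\eps$, which is enough. If $m=5$ then the first inequality of Lemma \ref{five}(i) shows that it is at least $\lambda\rho^*-0.9\eps\Psi$. This is at least $\lambda\Theta$, because $\rho^*-\Theta\ge0.24\Psi$ by Lemma \ref{five}(ii), and $0.24\lambda\ge0.9\eps$. Finally, $\Psi\le1-4\eps$, so the expression is also at least $3.6\eps(1+\eps)-\alpha\beta\ge6.75/N^2$.
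\end{proof}

We can now prove the first of our main results.

\begin{theorem}\label{convex}
Suppose that $p=\frac12$ or that $3\mid N$. Then $\E f(T)\le\E f(T^*)$ for every starting state and every increasing convex function $f$ on $[0,\infty)$.
\end{theorem}
\begin{proof}
If $N=3$ then $A^*$ is the only unstable state, and Corollary \ref{small} covers $N=4$ and $N=5$. So let $N\ge6$. We show by induction on $t$ that
\begin{equation}\label{claim}
H_t\le H_t^*\,\Theta/\rho^*\quad\text{for every state.}
\end{equation}
From every unstable state $\Theta$ falls in expectation by at least $27D/N^2$ in one step. For $m\ge5$ this is Lemma \ref{theta}, and for $m=3$ it follows from the formula for $\E T$ in Lemma \ref{ratio}. There are finitely many states, and $\Theta=0$ at time $T$, so optional stopping gives $\E T\le N^2\Theta/(27D)$. This is \eqref{claim} for $t=0$, and it also shows that $\Theta\ge0$.

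For $m\le3$, Lemma \ref{ratio} gives \eqref{claim} for all $t$. For $m\ge5$, the induction hypothesis and Lemmas \ref{theta} and \ref{hazard} give
\[
H_{t+1}=\E H_t'\le H_t^*\,\E\Theta'/\rho^*\le(1-\lambda)H_t^*\,\Theta/\rho^*\le H_{t+1}^*\,\Theta/\rho^*.
\]
This proves \eqref{claim}, and hence $H_t\le H_t^*$. On the non-negative integers, $f(x)-f(0)$ is a non-negative combination of the functions $\max(x-t,0)$ for $t=0,1,\ldots$, so the theorem follows by monotone convergence.
\end{proof}

Taking $f(x)=z^x$, and continuing \eqref{pgf} to imaginary $\mu$, gives the following explicit bound.

\begin{cor}
Suppose that $3\mid N$ and $1/z=1-4D\sin^2(\nu/2)$, where $0\le\nu<2\pi/N$. Then $\E z^T\le3/(1+2\cos(\nu N/3))$ from every state, with equality at $A^*$.
\end{cor}

This covers every $z\ge1$ for which $\E z^{T^*}$ is finite. The case $\nu=\pi/N$ is the bound proved in \cite{CMP}, and the cases $\nu<\pi/N$ are those treated there conditionally.

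\section{Bounding the tail}
Suppose now that $p=\frac12$. We first bound the expected number of collisions in one late step.

\begin{lemma}\label{rate}
If $t\ge N^2/10$ then $Q_t-Q_{t+1}\le\frac9{25}\lambda q(5-\Psi)$ for every state.
\end{lemma}
\begin{proof}
Let $k$ range over the odd integers in $(0,2N)$, and put $\eps_k=\sin^2(k\phi/2)$. For $0\le j<N/2$ let
\[
g_j(d)=\sum_k\frac{\cos(k\phi d)}{\eps_k-\lambda_j}\,.
\]
This function is even, and $g_j(N)=-g_j(0)$. Moreover $-\frac14\Delta g_j-\lambda_jg_j=\sum_k\cos(k\phi d)$, which is $N$ for $d=0$ and $0$ for $0<d<N$. Solving this recurrence on $[0,N]$,
\[
g_0(d)=N(N-2d),\qquad g_j(d)=-2N\sin(2j\phi d)/\sin(2j\phi)\quad(j\ge1).
\]
By \eqref{psi},
\[
\sum_k\frac{\Psi_k}{\eps_k-\lambda_j}=mg_j(0)+2\sum_{r<s}(-1)^{s-r}g_j(b_s-b_r)\,.
\]
The case $j=0$, together with $\Lambda_\omega=\frac{m-1}2$, says that the non-negative weights $w_k=\Psi_k/(N^2\eps_k)$ add up to $1$. The other cases, with \eqref{fourier} and Lemma \ref{step}(ii), give
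\[
Q_t=\sum_kw_k\sum_{1\le j<N/2}(1-\lambda_j)^t\gamma_{jk},\qquad\gamma_{jk}=\frac1{1-\tan^2(j\phi)\cot^2(k\phi/2)}\,.
\]
Hence $Q_t-Q_{t+1}=\sum_kw_kR_k$, where $R_k=\sum_j\lambda_j(1-\lambda_j)^t\gamma_{jk}$.

Both $w_k$ and $R_k$ are unchanged when $k$ is replaced by $2N-k$, so suppose that $k\le N$. If $2j>k$ then $\gamma_{jk}<0$. If $2j<k$ then $0<\gamma_{jk}\le k^2/(k^2-4j^2)$, since $\tan(y)/y$ is increasing. Using \eqref{q} and $\lambda_j\le j^2\lambda$, we get $R_1\le0$, $R_3\le\frac95\lambda q$ and, for $k\ge5$,
\[
R_k\le\lambda q\Big(\frac{25}{21}+\frac{100}9q^3+\sum_{j\ge3}\frac{j^2(2j+1)^2}{4j+1}q^{j^2-1}\Big)<1.79\lambda q\,.
\]
So $Q_t-Q_{t+1}\le\frac95\lambda q(1-2w_1)$. Finally, $2w_1\ge8\Psi/\pi^2\ge\Psi/5$.
\end{proof}

This leads to our second main result.

\begin{theorem}\label{tail}
For $p=\frac12$ and every starting state, $\Prob(T>t)\le\Prob(T^*>t)$ for every integer $t\ge N^2/10+2$. If $3\mid N$ then $t\ge N^2/10$ is sufficient.
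\end{theorem}
\begin{proof}
By Corollary \ref{small} we may assume that $N\ge6$. Let $t\ge N^2/10$, and let $K\ge K_t$ be the largest value of $Q_t/(1-\Psi)$ over all unstable states. Suppose that it is attained at a state with $m\ge5$. At that state
\[
Q_{t+1}=\E Q_t'\le K(1-\E\Psi')=Q_t-K\eps(m-\Psi)\,.
\]
Lemma \ref{rate} then gives $K\le\frac9{25}\lambda q/\eps=1.44(1-\eps)q$, which contradicts the lower bound on $K_t$ in Lemma \ref{late}. So the maximum is attained with three tokens, and by the same lemma
\begin{equation}\label{all}
Q_t\le K_t(1-\Psi)\quad\text{for every state and every }t\ge N^2/10.
\end{equation}
If $3\mid N$ then $\Psi^*=0$ and $K_t=h_t$, and we are done.

Otherwise $N\ge7$, and we use two more steps to remove the factor $1/(1-\Psi^*)$. By Lemma \ref{ratio} we need only consider $m\ge5$. Lemma \ref{step}(i) and $\lambda\le4\eps$ give
\[
1-\E\Psi'\le(1-\lambda)(1-\Psi)-(m-4)\eps\,.
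\]
As $K_{t+1}\ge(1-\lambda)K_t$ by Lemma \ref{hazard}, and $Q_{t+1}\ge0$, it follows from \eqref{all} that $Q_{t+1}\le K_{t+1}(1-\Psi-\eps)$ whenever $m\ge5$. Repeating the argument with this bound, and with \eqref{all} at time $t+1$ for states with fewer tokens, gives
\[
Q_{t+2}\le K_{t+2}\big(1-\Psi-(m-4)\eps-\eps\,\Prob(m'\ge5)\big)\,.
\]
It therefore suffices to show that
\begin{equation}\label{last}
\Psi+(m-4)\eps+\eps\,\Prob(m'\ge5)\ge\Psi^*.
\end{equation}
By Lemma \ref{basic}(iv), $\sqrt{\Psi^*}=|2\sin(\frac\pi6\pm\frac\phi3)-1|$, with the plus sign when $N\equiv1$ mod $3$. This is at most $\phi/\sqrt3$ for the plus sign, and at most $\phi/\sqrt3+\phi^2/18$ for the minus sign, when $N\ge8$. In either case $\Psi^*\le\frac32\eps$, which proves \eqref{last} for $m\ge7$.

Let $m=5$. A gap of length $1$ closes with probability $\frac14$, so if there are at most two such gaps then $\Prob(m'\ge5)\ge\frac12$ and \eqref{last} holds. If there are three or more then $\sqrt\Psi\ge1-4\sqrt\eps$ by Lemma \ref{basic}(iii). For $N\ge8$ we have $\sqrt\eps<\frac15$, so $\Psi\ge\eps$. For $N=7$ we have $\Psi+\eps>0.0615>\Psi^*$. So \eqref{last} holds in every case.
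\end{proof}

Finally, we show that the tail inequality does not hold for all $t$ and all $p$, even when $3\mid N$. Take $N=15$ and $t=5$, so that $\Prob(T^*\le5)=3p^5(1-p)^5$. From five equally spaced tokens, stabilisation needs two collisions, and so two different tokens must each move at least three times. Hence $\Prob(T\le5)\le\binom{25}6p^6$, and $\Prob(T>5)>\Prob(T^*>5)$ for all small $p$. For $p=\frac12$ we know of no such example, and the range $t<N^2/10+2$ remains open.

\end{document}
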